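\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bk{{\mathbf k}}
\def\Spec{\operatorname{Spec}}
\def\Sec{\operatorname{Sec}}
\def\mult{\operatorname{mult}}
\def\ord{\operatorname{ord}}
\def\ev{\operatorname{ev}}

\title[Weak approximation for Campana sections]{Weak approximation for Campana sections\\ by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Lehmann, and Tanimoto used stable log maps to show that, over a curve in characteristic $0$, weak approximation for sections implies weak approximation for Campana sections when the general fiber is rationally connected and strongly Campana uniruled. We give a short proof of their theorem without log geometry. A transverse section with Campana curves attached at its boundary points meets the boundary in a curvilinear scheme, and a dimension count smooths this comb without changing that scheme.
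\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A rationally connected variety over the function field of a complex curve has many rational points. It has at least one by \cite{GHS03}, and by \cite{HT06} one may prescribe jets at finitely many places of good reduction. In the presence of a boundary divisor one can ask the same questions about Campana points. These correspond to sections which have high contact with the boundary wherever they meet it.

Chen, Lehmann, and Tanimoto \cite{CLT} proved a weak approximation theorem for such sections by gluing and smoothing stable log maps. The purpose of this paper is to derive their theorem from Mori's lower bound for the dimension of a space of ordinary maps.

\subsection{Campana curves}

We work over an algebraically closed field $\bk$ of characteristic $0$, which may be countable. The definitions below are those of \cite{CLT}, written without log structures.

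Let $B$ be a smooth projective curve. A {\em klt Campana fibration} $\pi : (\cX,\Delta_\epsilon) \to B$ consists of a flat morphism $\pi : \cX \to B$ with connected fibers from a smooth projective variety, a strict normal crossings divisor $\Delta = \sum_i \Delta_i$ whose irreducible components $\Delta_i$ dominate $B$, and integers $m_i \geq 1$. Here $\Delta_\epsilon = \sum_i (1-\frac{1}{m_i})\Delta_i$. We call a fiber $X$ {\em log smooth} if it is smooth and $X + \Delta$ has strict normal crossings. This holds for all but finitely many fibers.

\begin{defi}
A morphism $f : C \to \cX$ from a smooth projective curve is a {\em Campana curve} if $f(C) \not\subset \Delta$ and, for each $i$, every non-zero coefficient of $f^*\Delta_i$ is at least $m_i$. A {\em Campana section} is a section of $\pi$ which is a Campana curve.
\end{defi}

\begin{defi}[{\cite[Definitions 4.2 and 5.9]{CLT}}]
Let $X$ be a log smooth fiber and let $g : \bP^1 \to X$ be a non-constant Campana curve. Put $\Gamma = g^{-1}(\Delta)_{\mathrm{red}}$ and
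\[
N_g = \operatorname{coker}\bigl(dg : T_{\bP^1}(-\Gamma) \to g^*T_X(-\log \Delta|_X)\bigr).
\]
The curve $g$ is {\em free} if $H^1(N_g(-1)) = 0$. The fiber $X$ is {\em strongly Campana uniruled} if it carries a free Campana curve whose class is interior to the nef cone of curves of $X$.
\end{defi}

\subsection{Main results}

A {\em jet} of order $\nu$ at $b \in B$ is a $B$-morphism $\sigma$ from $\Spec \cO_{B,b}/\mathfrak m_b^{\nu+1}$ to the smooth locus of $\pi$. (The restriction to the smooth locus is automatic for $\nu \geq 1$, and every section satisfies it.) It is a {\em Campana jet} if, for each $\Delta_i$ containing $\sigma(b)$, we have $\nu \geq m_i$ and a local equation of $\Delta_i$ pulls back to an element of $\mathfrak m_b^{m_i}$. The morphism $\pi$ satisfies {\em weak approximation outside} $S \subset B$ if any finite set of jets at distinct points of $B \setminus S$ is induced by a section.

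\begin{theo}[{\cite[Theorem 1.6]{CLT}}]
\label{theo:main}
Let $\pi : (\cX,\Delta_\epsilon) \to B$ be a klt Campana fibration whose general fiber is rationally connected and strongly Campana uniruled. Suppose that $\pi$ satisfies weak approximation outside a finite set $S \subset B$. Then any finite set of Campana jets at distinct points of $B \setminus S$ is induced by a Campana section.
\end{theo}

As in \cite{CLT}, we start from a section which has the given jets and is transverse to $\Delta$ elsewhere, and we attach a vertical Campana curve at each transverse point. The difference lies in how this comb is smoothed. If the attached curve has contact order $c$ at the node, then the preimage of $\Delta$ there is the spectrum of
\begin{equation}
\label{eq:node}
\bk[[t,u]]/(tu,\ t+u^c) \cong \bk[u]/(u^{c+1}).
\end{equation}
The same scheme occurs at a point of contact order $c+1$ on a smooth curve. So it is enough to smooth the comb while keeping the preimage of each $\Delta_i$ constant {\em as an abstract scheme}. This amounts to fixing the multiplicities of the roots of a polynomial in one variable, and the conditions are easy to count. The count leaves one extra parameter for each node, which forces all the nodes to be smoothed.

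\begin{exam}
On the curve $tu = \lambda^{c+1}$ consider the regular function
\[
y = t + \frac{(u+\lambda)^{c+1} - \lambda^{c+1}}{u}.
\]
For $\lambda = 0$ this is $t+u^c$. For $\lambda \neq 0$ it is $(u+\lambda)^{c+1}/u$, which has a single zero of order $c+1$. The node is not smoothed to first order in $\lambda$, and this is why we detect the smoothing by dimensions instead of by tangent vectors.
\end{exam}

Besides basic algebraic geometry, the proof uses two classical results: Mori's estimate (Theorem~\ref{theo:mori}) and the existence of very free curves on rationally connected varieties (Theorem~\ref{theo:veryfree}). No result of \cite{CLT} is used. In particular we do not need the moduli stack of stable log maps and its obstruction theory, the log gluing through a contracted component, or the splitting of contact orders \cite[\S\S 2--3]{CLT}. We also avoid the blow-ups of $\cX$, the extension of the ground field, and the induction on boundary points in \cite[\S 6]{CLT}.

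\subsection{Related works}

\subsubsection*{Combs}
Smoothing a comb by comparing dimensions is an idea of Koll\'ar, Miyaoka, and Mori \cite{KMM92}; see \cite[\S II.7]{Kol96}. Lemma~\ref{lemm:handle} is a standard application of their method, and we include its proof for completeness. The idea of raising contact orders by attaching vertical Campana curves is due to \cite{CLT}, which builds on log gluing constructions of Chen and Zhu such as \cite{CZ18}. Deformations of two curves meeting at a boundary point of a surface are studied by log methods in \cite{CGKT}.

\subsubsection*{Tangency conditions}
Dimension estimates for curves with prescribed tangency to a divisor appear in \cite{CH98} and \cite{KM99}. The first order computation in Lemma~\ref{lemm:free} is the one familiar from \cite{CH98}. What we add is the use of \eqref{eq:node}, which allows a node on the boundary to be counted like any other contact point.

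\subsubsection*{The hypotheses of Theorem~\ref{theo:main}}
In \cite{CLT} the hypotheses are also verified for toric orbifolds and for Fano orbifold structures on $\bP^1$. These are separate results which we do not revisit. Campana curves on general Fano orbifolds are constructed in the preprints \cite{LT26, CT26a, CT26b}. The preprint \cite{Wu26} treats approximation at all places of real and complex curves by analytic methods, and states a version with degree bounds for weak log Fano pairs. Our argument is independent of these works.

\subsection{The plan of the paper}

Section~\ref{sec:deformation} gives a lower bound for the dimension of the space of maps with a given type of contact. Section~\ref{sec:free} gives an upper bound for vertical Campana curves through a general boundary point. In Section~\ref{sec:wa} we compare the two bounds and prove Theorem~\ref{theo:main}.

\section{Deformation theory for maps with fixed contact}
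\label{sec:deformation}

Fix a klt Campana fibration of relative dimension $n$. We assume $n \geq 1$, since otherwise $\cX = B$ and $\Delta = \emptyset$. Let $\cX^{\mathrm{sm}}$ be the smooth locus of $\pi$ and let $T$ be the relative tangent bundle on it.

Points are closed points and neighborhoods are Zariski neighborhoods. We write $\dim_y Y$ for the largest dimension of a component of $Y$ through $y$. By Krull's theorem, imposing $\ell$ equations which vanish at $y$ lowers $\dim_y Y$ by at most $\ell$. For a morphism $\phi : Y \to Y'$ we have
\begin{equation}
\label{eq:fiberdim}
\dim_y Y \leq \dim_{\phi(y)} Y' + \dim_y \phi^{-1}(\phi(y)),
\end{equation}
and the last term is upper semicontinuous in $y$.

\subsection{Spaces of maps}
\label{ss:maps}

Let $J$ be an effective divisor on $B$, with support $|J|$. If $J \neq 0$, we also fix a section $s_0$ not contained in $\Delta$, and we assume
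\begin{equation}
\label{eq:deep}
\mult_b (s_0^*\Delta) < \mult_b J \qquad \text{for all } b \in |J|.
\end{equation}
Thus a section which agrees with $s_0$ on $J$ has the same contact orders as $s_0$ at the points of $|J|$.

Let $\cC \to P$ be a flat projective family of nodal curves over a smooth variety. Suppose given a morphism $\cC \to B$ such that $\cC \to B \times P$ is an isomorphism over a neighborhood of $J \times P$. Let $H \to P$ be the scheme whose points over $p$ are the $B$-morphisms $f : \cC_p \to \cX^{\mathrm{sm}}$ which agree with $s_0$ on $J$.

\begin{theo}[Mori's estimate; {\cite[Theorems I.2.15 and II.1.7]{Kol96}}]
\label{theo:mori}
The tangent space at $f$ to the fiber of $H \to P$ is $H^0(f^*T(-J))$, and
\[
\dim_f H \geq \dim P + \chi(f^*T(-J)).
\]
\end{theo}

This form of the estimate is the usual bound for the relative Hilbert scheme of $\cC \times_B \cX \to P$. Indeed, the graph of $f$ is regularly embedded in its fiber with normal bundle $f^*T$, and agreement on $J$ is given by $n \deg J$ equations.

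We apply the theorem to three families. When $P$ is a point and $\cC = B$, we get the scheme $\Sec_J$ of sections which agree with $s_0$ on $J$. It is smooth of dimension $\chi(s^*T(-J))$ at any $s$ with $H^1(s^*T(-J)) = 0$. When $P \subset B$ is the open set over which $\pi$ is smooth, $\cC = \bP^1 \times P$ maps to $B$ through $P$, and $J = 0$, we get the space of {\em vertical curves}. The third family is described in Section~\ref{ss:combs}.

\subsection{Contact schemes}

Suppose that $f \in H$ maps no component into $\Delta$. Let $Z_i(f)$ be the finite scheme obtained from $f^{-1}(\Delta_i)$ by deleting the points over $|J|$, and let $\# Z_i(f)$ be its number of points. Put
\[
\delta(f) = \sum_i \bigl(\operatorname{length} Z_i(f) - \# Z_i(f)\bigr).
\]
Two maps $f, f'$ have the {\em same type} if $Z_i(f) \cong Z_i(f')$ for all $i$. A finite scheme is {\em curvilinear} if it is a disjoint union of schemes $\Spec \bk[z]/(z^c)$, or equivalently if it embeds in $\bA^1$. If the domain of $f$ is smooth, then every $Z_i(f)$ is curvilinear.

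\begin{lemm}
\label{lemm:contact}
Suppose that every $Z_i(f)$ is curvilinear. Then $f$ has an open neighborhood $H' \subset H$ with the following properties.
\begin{enumerate}
\item For all $f' \in H'$ and all $i$ we have $\# Z_i(f') \geq \# Z_i(f)$, and equality implies $Z_i(f') \cong Z_i(f)$.
\item The set $Y(f) \subset H'$ of maps of the same type as $f$ is closed, and
\[
\dim_f Y(f) \geq \dim_f H - \delta(f).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Over a small affine neighborhood $H' = \Spec A$ of $f$, the pullback of $\Delta_i$ by the universal map is a relative effective Cartier divisor, so it is finite and flat over $H'$. Let $t$ be a local parameter at $b \in |J|$. By \eqref{eq:deep}, the equation of this divisor along $\{b\} \times H'$ is a power of $t$ times a unit. Hence the part over $|J|$ is open and closed. The remaining part is finite and flat over $H'$, with fibers $Z_i(f')$.

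Since $Z_i(f)$ embeds in $\bA^1$, Nakayama's lemma shows that after shrinking $H'$ this remaining part is $\Spec A[z]/(F_i)$, where $F_i$ is monic of degree $d_i = \operatorname{length} Z_i(f)$. We view $F_i$ as a morphism from $H'$ to the space $\bA^{d_i}$ of monic polynomials.

For a partition $\mu = (c_1,\dots,c_\ell)$ of $d_i$, the polynomials $\prod_k (z-a_k)^{c_k}$ form the image of a finite morphism $\bA^\ell \to \bA^{d_i}$. This image is a closed irreducible set $\Sigma_\mu$ of dimension $\ell$. Let $\mu_i$ be the partition given by the lengths of the points of $Z_i(f)$. If $\mu \neq \mu_i$ has at most $\# Z_i(f)$ parts, then $F_i(f) \notin \Sigma_\mu$, and we remove $F_i^{-1}(\Sigma_\mu)$ from $H'$. Now (1) holds and $Y(f) = \bigcap_i F_i^{-1}(\Sigma_{\mu_i})$. Thus $Y(f)$ is identified with a subset of $H' \times \prod_i \Sigma_{\mu_i}$ defined by $\sum_i d_i$ equations. As $\dim \Sigma_{\mu_i} = \# Z_i(f)$, this gives (2).
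\end{proof}

Note that the divisors $\Delta_i$ are treated separately. A point of contact with two of them is allowed to break up into one point for each, which does not affect the Campana condition.

\subsection{Combs}
\label{ss:combs}

Let $Q$ be the variety of $r$-tuples $(q_1,\dots,q_r)$ of distinct points of $B \setminus |J|$. Put $P = Q \times \bA^r$, with coordinates $\tau_1,\dots,\tau_r$ on the second factor. Let $\cC$ be the blow-up of $B \times P$ along the $r$ disjoint smooth subvarieties $\{b = q_j,\ \tau_j = 0\}$, and let $\cE_1,\dots,\cE_r$ be the exceptional divisors. The family $\cC \to P$ is flat and projective. Each fiber is a nodal curve, consisting of the {\em handle} $B$ and one {\em tooth} $R_j \cong \bP^1$ attached at $q_j$ for each $j$ with $\tau_j = 0$.

Let $H$ be the corresponding space of maps and put $H_0 = \{\tau_1 = \dots = \tau_r = 0\} \subset H$. Locally on $Q$ we identify each tooth with $\bP^1$ so that the node is $0$. A point $f \in H_0$ is then a {\em comb} $(s,(q_j),(g_j))$, where $s \in \Sec_J$ and $g_j : \bP^1 \to \cX_{q_j}$ satisfies $g_j(0) = s(q_j)$. For a vector bundle $F$ on the domain of $f$ there is an exact sequence
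\begin{equation}
\label{eq:restriction}
0 \to \bigoplus_j F|_{R_j}(-1) \to F \to F|_B \to 0.
\end{equation}
Since $\chi(g_j^*T(-1)) = \deg g_j^*T$, Theorem~\ref{theo:mori} becomes
\begin{equation}
\label{eq:combbound}
\dim_f H \geq 2r + \chi(f^*T(-J)) = 2r + \chi(s^*T(-J)) + \sum_j \deg g_j^*T.
\end{equation}

\begin{lemm}
\label{lemm:krull}
Let $Y \subset H$ be a locally closed set containing a comb $f \in H_0$. If $\dim_f Y \geq \dim_f (Y \cap H_0) + \ell$, then $Y$ has an irreducible component through $f$ on which at least $\ell$ of the functions $\tau_j$ are not identically zero.
\end{lemm}

\begin{proof}
Take a component through $f$ of dimension $\dim_f Y$. Its intersection with $H_0$ is defined by those $\tau_j$ which are not identically zero on it. Now apply Krull's theorem.
\end{proof}

\section{Free Campana curves}
\label{sec:free}

In this section we construct the curves to be attached along the boundary. We work in the space of vertical curves, so $J = 0$.

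For a Campana curve $g : \bP^1 \to X$ in a smooth fiber, let $V(g)$ be the set of maps $g' : \bP^1 \to X$ of the same type as $g$ with $g'(0) = g(0)$. By Lemma~\ref{lemm:contact} this set is closed in a neighborhood of $g$, and we only consider it in such a neighborhood.

\begin{defi}
Put $e(g) = \deg g^*T - \delta(g)$. We call $g$ a {\em Campana tooth} if $\dim_g V(g) \leq e(g)$.
\end{defi}

\begin{lemm}
\label{lemm:free}
A free Campana curve $g : \bP^1 \to X$ in a log smooth fiber is a Campana tooth.
\end{lemm}

\begin{proof}
Write $g^*\Delta_i = \sum_{\alpha \in \Lambda_i} c_\alpha p_\alpha$, where the index sets $\Lambda_i$ are disjoint, $c_\alpha > 0$, and the points $p_\alpha$ with $\alpha \in \Lambda_i$ are distinct. For $\alpha \in \Lambda_i$ let $y_\alpha$ be a local equation of $\Delta_i$ at $g(p_\alpha)$. Define $E \subset g^*T$ to be the subsheaf of local sections $v$ such that
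\[
\ord_{p_\alpha} v(y_\alpha) \geq c_\alpha - 1 \qquad \text{for all } \alpha.
\]
At a point $p \in \bP^1$, the functions $y_\alpha$ with $p_\alpha = p$ are part of a coordinate system on $X$. The conditions at $p$ therefore concern different coordinates of $v$. It follows that $E$ has colength $\delta(g)$, so $\deg E = e(g)$.

The sheaf $E$ contains both $g^*T_X(-\log \Delta|_X)$ and the image of the injection $dg : T_{\bP^1} \to g^*T$. So there is a map $N_g \to E/T_{\bP^1}$ with torsion cokernel, and freeness gives $H^1((E/T_{\bP^1})(-1)) = 0$. As $H^1(T_{\bP^1}(-1)) = 0$, we obtain $H^1(E(-1)) = 0$. Hence
\begin{equation}
\label{eq:h0}
h^0(E(-1)) = \deg E = e(g).
\end{equation}

Let $\widetilde V$ be the reduced scheme of tuples $(g',(p'_\alpha))$ with $g' \in V(g)$ and $g'^*\Delta_i = \sum_{\alpha \in \Lambda_i} c_\alpha p'_\alpha$ for all $i$. The projection $\widetilde V \to V(g)$ is finite and surjective, and the points over $g$ are relabelings of $\widetilde g = (g,(p_\alpha))$. It thus suffices to show that the tangent space of $\widetilde V$ at $\widetilde g$ has dimension at most $e(g)$.

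Suppose that $p_\alpha = 0$ with $\alpha \in \Lambda_i$. Then $g'(0) = g(0) \in \Delta_i$ throughout $\widetilde V$, while near $\widetilde g$ the other points indexed by $\Lambda_i$ are different from $0$. So $p'_\alpha$ is identically $0$ near $\widetilde g$.

A tangent vector at $\widetilde g$ therefore consists of $v \in H^0(g^*T)$ with $v(0) = 0$, together with displacements $a_\alpha$ of the points $p_\alpha$, where $a_\alpha = 0$ if $p_\alpha = 0$. In a coordinate $z$ centered at $p_\alpha$, these satisfy
\[
g^*y_\alpha + \varepsilon\, v(y_\alpha) = (\text{unit}) \cdot (z - \varepsilon a_\alpha)^{c_\alpha}, \qquad \varepsilon^2 = 0.
\]
If $\gamma_\alpha \neq 0$ is the leading coefficient of $g^*y_\alpha$, this gives
\[
v(y_\alpha) \equiv -\gamma_\alpha c_\alpha a_\alpha z^{c_\alpha - 1} \pmod{z^{c_\alpha}}.
\]
Thus $v$ determines every $a_\alpha$, and $v$ is a section of $E$. Moreover $v(0) = 0$, and $v(y_\alpha)$ vanishes to order at least $c_\alpha$ when $p_\alpha = 0$. In the coordinates above, this says that $v$ is a section of $\mathfrak m_0 E \cong E(-1)$. So the tangent space injects into $H^0(E(-1))$, and \eqref{eq:h0} finishes the proof.
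\end{proof}

\begin{prop}
\label{prop:teeth}
Suppose that some log smooth fiber carries a free Campana curve which meets $\Delta_i$. Then there is a dense open set $\Delta_i^\circ \subset \Delta_i$ such that every point of $\Delta_i^\circ$ is the image of $0$ under a Campana tooth.
\end{prop}

\begin{proof}
Parametrize the given curve $g$ so that $g(0) \in \Delta_i$. In the space of vertical curves, let $W \subset Y(g)$ be defined by the single equation $g'(0) \in \Delta_i$. By Theorem~\ref{theo:mori} and Lemma~\ref{lemm:contact},
\[
\dim_g W \geq (1 + \deg g^*T + n) - \delta(g) - 1 = e(g) + n.
\]
Every $g' \in W$ is a Campana curve, and $e(g') = e(g)$ for $g'$ near $g$. Consider the map $\ev : W \to \Delta_i$ given by $g' \mapsto g'(0)$. Its fiber through $g'$ coincides with $V(g')$ near $g'$. By Lemma~\ref{lemm:free} the fiber dimension at $g$ is at most $e(g)$. By semicontinuity the same bound holds on a neighborhood $W'$ of $g$ in $W$, so $W'$ consists of Campana teeth. By \eqref{eq:fiberdim} the constructible set $\ev(W')$ has dimension at least $n = \dim \Delta_i$. It therefore contains a dense open subset of $\Delta_i$.
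\end{proof}

\section{Weak approximation}
\label{sec:wa}

Theorem~\ref{theo:main} will follow from a statement about a single section.

\begin{theo}
\label{theo:section}
Let $\pi : (\cX,\Delta_\epsilon) \to B$ be a klt Campana fibration with rationally connected general fiber. Assume that for each $i$ some log smooth fiber carries a free Campana curve meeting $\Delta_i$. Let $s_0$ be a section not contained in $\Delta$, and let $J$ be an effective divisor on $B$. Suppose that $\mult_b(s_0^*\Delta_i)$ is either $0$ or at least $m_i$, for all $b \in |J|$ and all $i$. Then some Campana section agrees with $s_0$ on $J$.
\end{theo}

We are free to increase the non-zero coefficients of $J$, so we assume from now on that \eqref{eq:deep} holds.

\subsection{Choosing the handle}

We first replace $s_0$ by an unobstructed section in general position. This step is classical and does not involve Campana curves.

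\begin{theo}[{\cite{KMM92}, \cite[Theorems IV.3.9 and IV.3.10]{Kol96}}]
\label{theo:veryfree}
Let $X$ be a smooth projective rationally connected variety of positive dimension over $\bk$. For every $x \in X$ there is a map $g : \bP^1 \to X$ with $g(0) = x$ and $g^*T_X$ ample.
\end{theo}

\begin{lemm}
\label{lemm:handle}
In the setting of Theorem~\ref{theo:section}, let $\Delta^\circ$ be a dense open subset of the smooth locus of $\Delta$. There is a section $s \in \Sec_J$ such that $H^1(s^*T(-J)) = 0$ and such that, over $B \setminus |J|$, it meets $\Delta$ transversally and only in $\Delta^\circ$.
\end{lemm}

\begin{proof}
Fix a divisor $D$ on $B$ of degree $\operatorname{genus}(B)+1$. We first find $s \in \Sec_J$ with
\begin{equation}
\label{eq:vanishing}
H^1(s^*T(-J-D)) = 0.
\end{equation}
Put $h = h^1(s_0^*T(-J))$. Choose $r > h$ so large that $H^1(s_0^*T(-J-D) \otimes L) = 0$ for all line bundles $L$ of degree at least $r-h$. Use Theorem~\ref{theo:veryfree} to form a comb $f = (s_0,(q_j),(g_j))$ with $r$ teeth such that each $g_j^*T$ is ample. By \eqref{eq:restriction} we have $h^1(f^*T(-J)) = h$. Theorem~\ref{theo:mori} then gives
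\[
\dim_f H \geq 2r + h^0(f^*T(-J)) - h, \qquad \dim_f H_0 \leq r + h^0(f^*T(-J)).
\]
By Lemma~\ref{lemm:krull} there are a component $H_1$ of $H$ through $f$ and a set $I$ of at least $r-h$ indices such that $\tau_j \not\equiv 0$ on $H_1$ for $j \in I$.

Consider the bundle $F = f^*T(-J-D) \otimes \cO_{\cC}(\sum_{j \in I} \cE_j)$ on the comb. Its restriction to the handle is $s_0^*T(-J-D+\sum_{j \in I} q_j)$, which has no $H^1$. Its restriction to $R_j$ is $g_j^*T(-1)$ or $g_j^*T$, which is nef. So $H^1(F) = 0$ by \eqref{eq:restriction}. By semicontinuity the corresponding group vanishes for a general $f' \in H_1$. The domain of $f'$ is disjoint from $\cE_j$ for $j \in I$, so $H^1(f'^*T(-J-D)) = 0$. Restriction to the handle is surjective on $H^1$, and hence $s = f'|_B$ satisfies \eqref{eq:vanishing}.

For every $b \in B$ the divisor $D-b$ is linearly equivalent to an effective one. So \eqref{eq:vanishing} implies $H^1(s^*T(-J-b)) = 0$ for all $b$. Thus $s^*T(-J)$ is globally generated and has no $H^1$. Let $M \subset \Sec_J$ be a non-empty connected affine open set on which \eqref{eq:vanishing} holds. Then $M$ is smooth. The evaluation map $M \times (B \setminus |J|) \to \cX$ has surjective differential, so it is smooth as well. The preimage of $\Delta \setminus \Delta^\circ$ has codimension at least $2$ and does not dominate $M$. The preimage of $\Delta^\circ$ is empty or smooth of dimension $\dim M$, so it is \'etale over a dense open subset of $M$. A general member of $M$ therefore has the required properties.
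\end{proof}

\subsection{Smoothing the comb}

\begin{proof}[Proof of Theorem~\ref{theo:section}]
Take the open sets $\Delta_i^\circ$ of Proposition~\ref{prop:teeth} and remove from them the singular locus of $\Delta$. Let $s$ be the section given by Lemma~\ref{lemm:handle} for $\Delta^\circ = \bigcup_i \Delta_i^\circ$, and put
\[
a = \chi(s^*T(-J)) = \dim_s \Sec_J.
\]
Let $q_1,\dots,q_r$ be the points of $B \setminus |J|$ at which $s$ meets $\Delta$. For each $j$ choose a Campana tooth $g_j$ with $g_j(0) = s(q_j)$, and form the comb $f = (s,(q_j),(g_j)) \in H_0$.

\smallskip
\noindent
{\bf Step 1. The contact schemes of the comb.}
Every point of $Z_i(f)$ lies on a tooth, and away from the nodes $Z_i(f)$ agrees with $\bigsqcup_j Z_i(g_j)$. The $j$-th node maps to exactly one component $\Delta_i$. A local equation of $\Delta_i$ vanishes there to order $1$ on the handle and to some order $c \geq m_i$ on the tooth. In suitable formal coordinates $t,u$ on the two branches it pulls back to $t+u^c$. By \eqref{eq:node} the local ring of $Z_i(f)$ at the node is $\bk[u]/(u^{c+1})$.

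Thus each $Z_i(f)$ is curvilinear, all of its points have length at least $m_i$, and
\begin{equation}
\label{eq:count}
\# Z_i(f) = \sum_j \# Z_i(g_j), \qquad \delta(f) = r + \sum_j \delta(g_j).
\end{equation}
Let $Y = Y(f)$ be as in Lemma~\ref{lemm:contact}. That lemma, together with \eqref{eq:combbound} and \eqref{eq:count}, gives
\begin{equation}
\label{eq:lower}
\dim_f Y \geq r + a + \sum_j e(g_j).
\end{equation}

\smallskip
\noindent
{\bf Step 2. The deformations which keep all the nodes.}
Let $f' = (s',(q'_j),(g'_j))$ be a point of $Y \cap H_0$ in a small neighborhood of $f$. Let $r_i$ and $r'_i$ be the numbers of nodes which $f$ and $f'$ respectively map to $\Delta_i$. Counting points on each component, we find
\[
\# Z_i(f') = \bigl(\# Z_i(s') - r'_i\bigr) + \sum_j \# Z_i(g'_j).
\]
We have $r'_i \leq r_i$ because $\Delta_i$ is closed, and $r_i = \# Z_i(s)$ by construction. Lemma~\ref{lemm:contact}(1), applied to $s$ and to each $g_j$, gives
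\[
\# Z_i(s') \geq r_i \geq r'_i, \qquad \# Z_i(g'_j) \geq \# Z_i(g_j).
\]
On the other hand $f' \in Y$, so $\# Z_i(f') = \sum_j \# Z_i(g_j)$ by \eqref{eq:count}. All of these inequalities are therefore equalities. Hence $f'$ maps every node to $\Delta$, and by Lemma~\ref{lemm:contact}(1) each $g'_j$ has the same type as $g_j$.

Now consider the map $Y \cap H_0 \to \Sec_J$ given by $f' \mapsto s'$. On its fiber over $s$, near $f$, each $q'_j$ lies in the finite set $s^{-1}(\Delta)$. After shrinking the neighborhood we thus have $q'_j = q_j$, and so $g'_j \in V(g_j)$. This embeds the fiber near $f$ in $\prod_j V(g_j)$. Since the $g_j$ are Campana teeth, \eqref{eq:fiberdim} yields
\begin{equation}
\label{eq:upper}
\dim_f (Y \cap H_0) \leq a + \sum_j e(g_j).
\end{equation}

\smallskip
\noindent
{\bf Step 3. Conclusion.}
The bounds \eqref{eq:lower} and \eqref{eq:upper} differ by $r$. By Lemma~\ref{lemm:krull}, $Y$ has an irreducible component on which none of $\tau_1,\dots,\tau_r$ is identically zero. A general point of this component has no teeth, so it is a section $s_1$ which agrees with $s_0$ on $J$. Since $Z_i(s_1) \cong Z_i(f)$, Step~1 shows that $s_1$ satisfies the Campana condition over $B \setminus |J|$. At the points of $|J|$ it has the contact orders of $s_0$ by \eqref{eq:deep}. So $s_1$ is a Campana section.
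\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
A general fiber $X$ is log smooth and carries a free Campana curve whose class is interior to the nef cone of curves. Each $\Delta_i|_X$ is a non-zero effective divisor. It defines a non-zero linear form which is non-negative on that cone, and hence positive on its interior. So this curve meets every $\Delta_i$.

Let the given jets have orders $\nu_k$ and lie over the points $b_k \notin S$, and put $J = \sum_k (\nu_k+1) b_k$. Choose one more smooth fiber over $B \setminus (S \cup |J|)$ and a point of it outside $\Delta$. By weak approximation, some section $s_0$ induces the given jets and passes through this point. In particular $s_0$ is not contained in $\Delta$. Because the jets are Campana jets, $\mult_{b_k}(s_0^*\Delta_i)$ is either $0$ or at least $m_i$. Theorem~\ref{theo:section} now provides a Campana section which agrees with $s_0$ on $J$, and so induces the given jets.
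\end{proof}

\end{document}
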